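\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs,enumitem}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{fcc}{First Chart Criterion}
\newtheorem*{scc}{Second Chart Criterion}
\newtheorem*{ct}{Comparison Theorem}
\newtheorem*{stc}{Strata Criterion}
\newtheorem*{fc}{Fiberwise Criterion}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{udefn}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Log}{\mathscr{L}og}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
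\newcommand{\gp}{{\rm gp}}
\newcommand{\ov}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Cok}{\operatorname{Cok}}

\begin{document}

\title[Criteria for Logarithmic Flatness]{Logarithmic Flatness Beyond Fine Log Schemes and Integral Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillam proved that, for fine log schemes, flatness of a sheaf over Olsson's stack can be tested on a chart and agrees with formal log flatness. We extend these results to arbitrary integral log structures, answering a question he left open. The chart criteria hold in every topos, and we identify the obstruction to using a non-integral chart. We then give a finite list of conditions characterizing log flatness of any quasi-coherent sheaf along any map of fine log schemes. Finally we prove a fiberwise criterion for maps that need not be integral, and determine exactly which combinations of four natural hypotheses make it true.
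\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $A \to C$ be a ring homomorphism, $M$ a $C$-module, and $K$ a commutative square of monoids
\begin{equation} \label{square}
\vcenter{\xymatrix{ P \ar[r]^b & C \\ Q \ar[u]^h \ar[r]^t & A \ar[u] }}
\end{equation}
in which the rings are monoids under multiplication. Taking associated log structures turns $K$ into a map of log rings $K^a$, and we call $K$ a \emph{chart} for $K^a$. Put
\[ R_K := A[Q^\gp \oplus P] \, / \, \big( t(q)[q,0]-[0,h(q)] : q \in Q \big), \qquad M_K := M[P^\gp], \]
and let $[q,p] \in R_K$ act on $M_K$ as multiplication by $b(p)[h(q)+p]$. These constructions make sense in any topos. The following is due to Gillam \cite[3.5.2]{G}, who states it for integral log structures.

\begin{udefn} Let $T$ be a map of log rings, viewed as a square \eqref{square}. The module $M$ is \emph{formally log flat} iff $M_T$ is flat over $R_T$. For a map of log schemes $f : X \to Y$ one applies this in the \'etale topos of $X$. \end{udefn}

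For \emph{fine} log schemes, Gillam shows that this is the same as flatness over Olsson's stack $\Log(Y)$ \cite{Ols}, and that it can be tested on charts in two ways. He makes the test explicit for special maps, and he proves a fiberwise criterion when $f$ is \emph{integral}. Log flat sheaves have since become basic to logarithmic moduli theory \cite{KH, DHKMS}, and log structures that are not fine are now in common use \cite{AHLS}. Our purpose is to remove the restrictions from Gillam's theorems, and to give counterexamples where they cannot be removed.

\subsection{The chart criteria}
In \S\ref{s:setup} we attach to $K$ two abelian groups $D(K)$ and $D'(K)$. The first vanishes when $P$ is integral and the second vanishes when $h^\gp$ is injective. A group is \emph{tame} if each of its elements is (locally) killed by an integer invertible in $C$.

\begin{fcc} Let $K$ be a chart for a map of log rings in any topos. Suppose $P$ is integral, or more generally that $D(K)$ is tame. Then $M$ is formally log flat iff $M_K$ is flat over $R_K$. \end{fcc}

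Gillam proves this for integral charts of fine log rings, by way of algebraic stacks and approximation \cite[3.4.4, 3.4.5]{G}. He asks whether fineness can be dropped \cite[3.4.6]{G}, and whether the definition behaves well without integrality \cite[3.5.3]{G}. The criterion answers the first question affirmatively. As to the second, tameness is the right hypothesis: it is also necessary, in the sense of Proposition~\ref{p:necessity}.

Now let $B := A \otimes_{\ZZ[Q]} \ZZ[P]$, graded by $G := \Cok h^\gp$. As in \cite{G}, $M$ is \emph{graded flat} if $M \otimes_B -$ is exact on graded $B$-modules.

\begin{scc} Suppose $P$ is integral and $h^\gp$ is injective, or more generally that $P$ is integral and $D'(K)$ is tame. Then $M$ is formally log flat iff it is graded flat. \end{scc}

In \cite[3.2.2]{G} this is proved for injections of fine monoids. Our proofs use no stacks and no limits: we connect $(R_K,M_K)$ to $(R_{K^a},M_{K^a})$ by localizations and faithfully flat base changes. The guiding idea, that a toric quotient stack does not see the units of its monoid, is familiar from \cite[\S5]{Ols}. Over a field with trivial log structure, graded flatness is Gabber's \emph{t-flatness}, whose independence of charts is treated in \cite[12.5.1]{GR}; see also \cite{Lo}.

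\subsection{Flatness over the stack of log structures}
The stack of \emph{all} integral log structures over $Y$ lies outside Olsson's theory. Nevertheless the relevant fiber products over it have strict local rings, so the usual definition of flatness over a stack still makes sense (Definition~\ref{d:logflat}). We call the resulting notion \emph{log flatness}. The following extends \cite[3.5.6]{G}.

\begin{ct} For any map of integral log schemes, a sheaf is log flat iff it is formally log flat. \end{ct}

\subsection{Concrete criteria} \label{s:introconcrete}
\'Etale locally, every map of fine log schemes has a chart in which $h$ is an inclusion of fine monoids. For a face $F \subseteq P$, let $A_F$, $B_F$, $M_F$ be the quotients of $A$, $B$, $M$ by the monomials not in $F$.

\begin{stc} For such a chart, with $A$ and $M$ arbitrary, $M$ is log flat iff for each of the finitely many faces $F \subseteq P$:
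\begin{enumerate}
\item $\Tor_1^B(M,B_F) = \Tor_2^B(M,B_F) = 0$, and
\item $M_F[F^{-1}]$ is flat over $A_F \otimes_{\ZZ[F \cap Q]} \ZZ[F^\gp \cap Q^\gp]$.
\end{enumerate} \end{stc}

There are versions without $\Tor_2$ when $A$ is noetherian or $h$ is integral (Theorem~\ref{t:strata}), but in general $\Tor_2$ is needed. The closest earlier results concern $Q=0$ over a field \cite[7.11.1]{G} (cf.\ \cite[6.1.40]{GR}), and free $h$ over a noetherian ring, where \cite[7.11.7]{G} gives a recursive test.

When $f$ is not integral, a log flat sheaf need not be flat over $\ul{Y}$, so the fiberwise criterion has to be reformulated. We replace flatness by \emph{quasi-flatness} (Definition~\ref{d:quasiflat}), which asks that all linear relations in $M$ with coefficients from $Y$ be forced by the log structure. Flat sheaves are quasi-flat, and the converse holds for integral $f$. Consider four hypotheses on a map of integral log schemes $f : X \to Y$ and a quasi-coherent sheaf $M$ on $X$:
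\begin{itemize}
\item[(N)] $\ul{Y}$ is locally noetherian, and $\M_X$, $\M_Y$ are quasi-coherent.
\item[(I)] $f$ is integral.
\item[(F)] For each geometric point $x \mapsto y$, the monoid $\ov{\M}_{X,x}$ is finitely generated over $\ov{\M}_{Y,y}$ and $\Ker(\ov{\M}_{Y,y}^\gp \to \ov{\M}_{X,x}^\gp)$ is finitely generated.
\item[(P)] $\ul{f}$ and $M$ are locally of finite presentation.
\end{itemize}
Hypothesis (F) holds for every map of fine log schemes.

\begin{fc} Assume {\rm (N)} and {\rm (I)}, or {\rm (N)} and {\rm (F)}, or {\rm (F)} and {\rm (P)}. Then $M$ is log flat over $Y$ iff it is quasi-flat over $Y$ and $M|X_y$ is log flat over $y$ for each geometric point $y$ of $Y$. For each of the other three pairs of hypotheses this is false. \end{fc}

Any three of the hypotheses contain a good pair, so this settles every combination. Under (F) and (P), quasi-flatness can be replaced by a condition on the single map $\m_y \otimes M_x \to M_x$: its kernel should be generated by the \emph{binomial syzygies}
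\begin{equation} \label{binomial}
\alpha(q) \otimes \alpha(s)m - \alpha(q') \otimes \alpha(s')m, \qquad f^\dagger(q)+s = f^\dagger(q')+s',
\end{equation}
where $q,q' \in \M_{Y,y}$ are non-units, $s,s' \in \M_{X,x}$, and $m \in M_x$.

Gillam's criterion \cite[2.6.3]{G} assumes at once fine log structures, (I), and finiteness of $M$. For the theory of log flat morphisms of fine log schemes (the case $M=\OO_X$), see \cite[\S4]{Ols}, \cite{INT} and \cite[IV.4]{Og}.

\subsection{Notation}
Monoids are commutative, and $\ov{P} := P/P^*$. Log structures on schemes are \'etale, with structure map $\alpha$. They are \emph{quasi-coherent} if they locally have charts, not necessarily finitely generated. Geometric points have algebraically closed fields, and stalks at them are \'etale stalks. We use Kato's definition of an integral map $h : Q \to P$ of integral monoids: if $h(q_1)+p_1 = h(q_2)+p_2$, then $p_i = h(q_i')+p$ for some $p \in P$ and $q_i' \in Q$ with $q_1+q_1' = q_2+q_2'$. If $h$ is integral and injective, then $\ZZ[P]$ is flat over $\ZZ[Q]$ \cite[4.1]{KK}.

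\subsection{Leitfaden}
Sections \ref{s:stacks} and \ref{s:concrete} both rest on \S\ref{s:logflatness}, and the second uses only the terminology of the first. The commutative algebra is gathered in \S\ref{s:flatness}, which needs only the definitions of \S\ref{s:setup}.

\section{Formal Log Flatness} \label{s:logflatness}

\subsection{Setup} \label{s:setup}
Let $K$ be a square \eqref{square} in a topos; ``element'' means local section. Put $F_Q := t^{-1}(A^*)$ and $F_P := b^{-1}(C^*)$, so that $K^a$ has monoids $Q^a = Q \oplus_{F_Q} A^*$ and $P^a = P \oplus_{F_P} C^*$. Define
\begin{align*}
D_Q &:= \Ker(F_Q^\gp \to A^* \oplus Q^\gp), & D(K) &:= D_P/h(D_Q), \\
D_P &:= \Ker(F_P^\gp \to C^* \oplus P^\gp), & D'(K) &:= \operatorname{Im}\big(\Ker h^\gp \to (Q^a)^\gp\big).
\end{align*}
The group $M[G]$ is always a $B$-module through the map $B \to C[G]$ given by $[p] \mapsto b(p)[\ov{p}]$, where $\ov{p}$ is the class of $p$ in $G$.

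A \emph{pair} $(R,N)$ consists of an $A$-algebra $R$ and an $R$-module $N$. Let $\sim$ be the equivalence relation on pairs generated by isomorphisms and the following:
\begin{itemize}
\item[(E1)] $(R,N) \sim (R',N \otimes_R R')$ if $R \to R'$ is injective with flat cokernel.
\item[(E2)] $(R,N) \sim (S^{-1}R,N)$ if $S \subseteq R$ is multiplicative and acts invertibly on $N$.
\end{itemize}
Flatness of $N$ over $R$ depends only on the class of $(R,N)$ (Lemma~\ref{l:pairs}).

\subsection{The chart criteria}

\begin{thm} \label{t:first} Let $K$ be any square. If $M_K$ is flat over $R_K$, then $M$ is formally log flat. If $D(K)$ is tame, then $(R_K,M_K) \sim (R_{K^a},M_{K^a})$, so the converse holds too. \end{thm}

\begin{proof} We change $P$ three times and then change $Q$. Write $R_j$ for the ring of the square obtained in Step $j$.

\noindent {\bf Step 1.} Replace $P$ by $P_1 := P \oplus_{F_P} F_P^\gp$. This changes neither $P^\gp$ nor $M_K$. It inverts the elements $[0,p]$, $p \in F_P$, which act invertibly on $M_K$. So $(R_K,M_K) \sim (R_1,M_K)$ by (E2).

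\noindent {\bf Step 2.} Put $U := F_P^\gp/D_P$ and replace $P_1$ by $P_2 := P_1 \oplus_{F_P^\gp} U$. By definition of $D_P$, the map $b$ descends to $P_2$, and again $P^\gp$ and $M_K$ are unchanged. The ring $R_2$ is the quotient of $R_1$ by the elements $[0,d]-1$, $d \in D_P$. For $e \in F_Q^\gp$ we have $[0,h(e)] = t(e)[e,0]$ in $R_1$, and this is $1$ when $e \in D_Q$. Hence $D_P \to R_1^*$ factors through $D(K)$. By Lemma~\ref{l:pairs}(3), flatness over $R_1$ implies flatness over $R_2$, and $(R_1,M_K) \sim (R_2,M_K)$ if $D(K)$ is tame.

\noindent {\bf Step 3.} Replace $P_2$ by $P^a = P_2 \oplus_U C^*$, and let $\beta : P_2 \to P^a$ be the natural map. The map $U \to C^*$ need not be injective, but
\[ U \to U' := C^* \oplus P^\gp, \qquad u \mapsto (b(u),u) \]
is injective by Step 2. We compare both pairs with the base change along $\ZZ[U] \to \ZZ[U']$. Write $z^g$ for the basis of $R_3[P^\gp]$ over $R_3$, and define
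\begin{align*}
R_2 \otimes_{\ZZ[U]} \ZZ[U'] &\to R_3[P^\gp], & [q,p] \otimes [c,g] &\mapsto [q,\beta(p)+c]\, z^{h(q)+p+g}, \\
M_K \otimes_{\ZZ[U]} \ZZ[U'] &\to M_{K^a}[P^\gp], & m[e] \otimes [c,g] &\mapsto cm\,[\beta(e)+c]\, z^{e+g}.
\end{align*}
Both formulas are $U$-balanced, since $\beta(u) = b(u)$ in $P^a$ and $u$ acts on $M_K$ as $b(u)[u]$. The first takes the defining relation indexed by $q$ to $z^{h(q)}$ times the corresponding relation. Inverses are given by
\begin{align*}
[q,\beta(p)+c]\,z^g &\mapsto [q,p] \otimes [c,g-h(q)-p], \\
m[\beta(e)+c]\,z^g &\mapsto c^{-1}m[e] \otimes [c,g-e].
\end{align*}
They are well defined because moving $u \in U$ from $p$ (or $e$) to $c$ leaves the right sides unchanged. Under the module isomorphism, the action of $[q,p] \otimes [c,g]$ becomes multiplication by
\[ c\,b(p)\,[\beta(h(q)+p)+c]\,z^{h(q)+p+g}, \]
which is the action of its image in $R_3[P^\gp]$. Two applications of Lemma~\ref{l:pairs}(2) now give
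\[ (R_2,M_K) \sim (R_3[P^\gp],M_{K^a}[P^\gp]) \sim (R_3,M_{K^a}). \]

\noindent {\bf Step 4.} Replace $Q$ by $Q^a$, and let $h^a : Q^a \to P^a$ be the induced map. An $A$-algebra map $R_3 \to W$ amounts to homomorphisms $\chi : Q \to W^*$ and $\lambda : P^a \to W$ with $t \cdot \chi = \lambda h^a$ on $Q$. There is exactly one extension of $\chi$ to $Q^a$ preserving this equation: on $a \in A^*$ it must be $a^{-1}\lambda(h^a(a))$, and this formula agrees with $\chi$ on $F_Q$. Thus $R_3 \to R_{K^a}$ is an isomorphism. \end{proof}

\begin{thm} \label{t:second} Suppose $P$ is integral and $D'(K)$ is tame. Then $(B,M[G]) \sim (R_{K^a},M_{K^a})$. In particular $M$ is formally log flat iff $M[G]$ is flat over $B$. For ordinary rings, this holds iff $M$ is graded flat. \end{thm}

\begin{proof} By Theorem~\ref{t:first} we may work with $(R_K,M_K)$. The units $[d,0]$, $d \in \Ker h^\gp$, act trivially on $M_K$. Suppose such a $d$ dies in $(Q^a)^\gp$. Locally $d = e-e'$ with $e,e' \in F_Q$ and $t(e) = t(e')$. As $P$ is integral, $h(e) = h(e')$. So $t(e)[e,0] = t(e')[e',0]$, whence $[d,0] = 1$. Thus $d \mapsto [d,0]$ factors through $D'(K)$, and Lemma~\ref{l:pairs}(3) lets us replace $R_K$ by $R_K \otimes_{\ZZ[Q^\gp]} \ZZ[H]$, where $H := h(Q^\gp) \subseteq P^\gp$.

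Now extend scalars along $\ZZ[H] \to \ZZ[P^\gp]$. There are compatible isomorphisms
\begin{align*}
A[P^\gp \oplus P]/\big(t(q)[h(q),0]-[0,h(q)]\big) &\to B[P^\gp], & [g,p] &\mapsto [p]\,z^{g+p}, \\
M[P^\gp] \otimes_{\ZZ[H]} \ZZ[P^\gp] &\to M[G][P^\gp], & m[e] \otimes [g] &\mapsto m[\ov{e}]\,z^{e+g}.
\end{align*}
The resulting pair is also the extension of $(B,M[G])$ along $\ZZ \to \ZZ[P^\gp]$, so Lemma~\ref{l:pairs}(2) applies. The last assertion is Lemma~\ref{l:graded}(2). \end{proof}

From now on rings are ordinary rings. Formal log flatness for log schemes can be checked on stalks at geometric points.

\begin{cor} \label{c:affine} Suppose $P$ is integral. The sheaf $M^\sim$ on $\Spec(P \to C)$ is formally log flat over $\Spec(Q \to A)$ iff $M_K$ is flat over $R_K$. \end{cor}

\begin{proof} Let $A_y \to C_x$ be the map of strict local rings at a geometric point $x$. By Theorem~\ref{t:first}, the condition at $x$ is flatness of $M_K \otimes_C C_x$ over $R_K \otimes_A A_y$. Since $A \to A_y$ is ind-\'etale, this is the same as flatness over $R_K$. Finally, the $C_x$ are flat over $C$ and jointly faithful. \end{proof}

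\begin{example} Let $V \subseteq W$ be valuation rings, and take $Q = V \setminus \{0\}$, $P = W \setminus \{0\}$. The set $P_g$ of elements of $P$ of degree $g \in G$ is a filtered union of free $Q$-orbits, or empty, so $B_g = P_g \cup \{0\} \subseteq W$. Each nonzero finitely generated homogeneous ideal of $B$ is therefore generated by one element of $P$, which is a non-zerodivisor. Graded flatness can be tested on such ideals \cite[\S7.9]{G}. Hence a $W$-module is formally log flat iff it is torsion-free. In particular, every extension of valuation rings is formally log flat. \end{example}

\subsection{Necessity of tameness}

\begin{prop} \label{p:necessity} Let $A \to C$ be a local map of local rings, and assume $M \neq \m_C M$.
\begin{enumerate}
\item Suppose $Q^a$ is integral. Then $M_K$ is flat over $R_K$ iff $M$ is formally log flat and $D(K)$ is tame.
\item Suppose $P$ is integral and $A \to C$ is injective. Then $M$ is formally log flat iff $M$ is graded flat and $D'(K)$ is tame.
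\end{enumerate} \end{prop}

\begin{proof} By the two theorems, it is enough to assume $M_K$ flat over $R_K$ and deduce tameness. Let $k := C/\m_C$, let $H := Q^\gp \oplus_{F_Q^\gp} F_P^\gp$, and let $R_1$ be as in Step 1 above. Since $F_Q = h^{-1}(F_P)$, there is an $A$-algebra map $\rho : R_1 \to k[H]$ taking $[q,p]$ to $b(p)[q+p]$ if $p \in F_P$, and to $0$ if $p \in P \setminus F_P$. Let $\mathfrak{P}$ be the preimage of the augmentation ideal.

The nonzero module $M \otimes_C k$ is a quotient of $M_K$ on which $R_1$ acts through $R_1/\mathfrak{P} \subseteq k$. So $(M_K)_{\mathfrak{P}}$ is faithfully flat over $(R_1)_{\mathfrak{P}}$, and in particular faithful. Suppose $r \in R_1$ acts as the identity on $M_K$ and $\rho(r) = [d]$. Then $s(r-1) = 0$ for some $s \notin \mathfrak{P}$, so $\rho(s)$ is invariant under translation by $d$. Hence $d$ has finite order $n$ in $H$ and the augmentation of $\rho(s)$ is a multiple of $n$. It follows that $n \in C^*$.

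For (1), apply this to $r = [0,d]$ with $d \in D_P$. We get $nd = h(e)$ for some $e \in \Ker(F_Q^\gp \to Q^\gp)$. Since $A^* \to (Q^a)^\gp$ is injective, $t(e) = 1$, so $e \in D_Q$.

For (2), apply it to $r = [d,0]$ with $d \in \Ker h^\gp$. Then $nd$ is the image of some $e \in \Ker(F_Q^\gp \to F_P^\gp)$. Since $A \subseteq C$, we have $t(e) = 1$, so $nd$ dies in $(Q^a)^\gp$. \end{proof}

\begin{example} Let $Q = 0$, let $A = k$ be a field, and let $M = C = k[x]_{(x)}$. Let $P$ be generated by a unit $u$ and an element $p$ with $u+p = p$, and put $b(u) = 1$, $b(p) = x$. This is a chart for the usual log structure on the line, so $M$ is formally log flat. But $D(K) = \ZZ$, so $M_K$ is not flat over $R_K$. \end{example}

\subsection{Base change} \label{s:basechange}
Every map of integral log rings $T$ has a \emph{canonical chart}
\[ Q = \M_A, \quad P = Q^\gp \oplus \M_C, \quad h(q) = (-q,f^\dagger(q)), \quad b(g,s) = \alpha(s). \]
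Here $h$ is injective, $G \cong \M_C^\gp$, and $(B,M[G]) = (R_T,M_T)$. The same standard device of adding $Q^\gp$ makes any integral chart injective. The next statement thus covers all base changes of integral log rings. It also supplies the elementary proof of \cite[3.3.6]{G} requested in the introduction to that paper.

\begin{prop} \label{p:basechange} Let $h$ be an injection of integral monoids, and let $(Q \to A) \to (Q' \to A')$ be any map with $Q'$ integral. Form the integral base change
\[ P' := (P \oplus_Q Q')^{\rm int}, \qquad B' := A' \otimes_{\ZZ[Q']} \ZZ[P'], \qquad C' := C \otimes_B B'. \]
If $M$ is formally log flat, then so is $M' := M \otimes_C C'$. \end{prop}

\begin{proof} The map $(Q')^\gp \to (P')^\gp$ is injective with cokernel $G$. By Lemma~\ref{l:graded}(1), $M'[G] = M[G] \otimes_B B'$, which is flat over $B'$. Apply Theorem~\ref{t:second}. \end{proof}

Applying this to stalks with $Q' = Q$, and using Corollary~\ref{c:affine}, we see that formal log flatness is stable under strict base change of arbitrary integral log schemes.

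\section{Stacks of Log Structures} \label{s:stacks}

\subsection{Local rings of fiber products}
Let $f : X \to Y$ be a map of integral log schemes and $x : \Spec \Omega \to X$ a geometric point. Write $(A,\M_A) \to (C,\M_C)$ for the stalk of $f$ at $x$.

A \emph{test ring} at $x$ is a strictly henselian local integral log ring $(E,\M_E)$ over $(A,\M_A)$ with two further data. One is a local $A$-algebra map $E \to \Omega$. The other is an isomorphism $i$, under $\M_A$, between the log structures that $\M_C$ and $\M_E$ induce on $\Omega$.

Consider strictly henselian local $C \otimes_A E$-algebras $W$ with a compatible local map to $\Omega$, together with a lift of $i$ to an isomorphism $\theta$, under $\M_A$, of the two induced log structures on $W$. We show below that there is an initial such $(W,\theta)$, and we denote its ring by $\OO_i$.

\begin{defn} \label{d:logflat} An $\OO_X$-module $M$ is \emph{log flat} over $Y$ iff $M_x \otimes_C \OO_i$ is flat over $E$ for every $x$ and every test ring at $x$. \end{defn}

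If $X$, $Y$ and $\M_E$ are fine, then $\OO_i$ has the universal property of the strict local ring at $i$ of the algebraic space $\ul{X} \times_{\Log(Y)} \Spec E$. Flatness over Olsson's stack is therefore the above condition for fine test rings.

Put $Q := \M_A$. A \emph{common chart} is an injection $h : Q \to P$ of integral monoids with maps $P \to \M_C$ and $P \to \M_E$ under $Q$. These maps must induce isomorphisms $\ov{\M}_C \cong \ov{P} \cong \ov{\M}_E$ whose composite is the one given by $i$. One example is $Q^\gp \oplus (\M_C \times_{\ov{\M}_C} \M_E)$, with the two projections. The following computation is modelled on the log products of \cite{KS}.

\begin{lem} \label{l:isom} For any common chart, $\OO_i$ exists and is the strict henselization of $C[G] \otimes_B E$ at an $\Omega$-point determined by $i$. \end{lem}

\begin{proof} Let $b : P \to C$ and $b' : P \to E$ be the structure maps. The two log structures on $W$ are associated to $b$ and $b'$. An isomorphism $\theta$ inducing the identity on $\ov{P}$ satisfies $\theta(p) = \chi(p)^{-1} \cdot p$ for a unique homomorphism $\chi : P \to W^*$, because units act freely on an integral monoid. Compatibility with the maps to $W$ says $b \cdot \chi = b'$. Compatibility with $Q$ says that $\chi$ factors through $G$. Conversely, any such $\chi$ defines a $\theta$, whose inverse is defined by $\chi^{-1}$. Giving $\chi$ is the same as extending $C \otimes_A E \to W$ to $C[G] \otimes_B E$. Taking $W = \Omega$ gives the point attached to $i$, and $\theta$ lifts $i$ iff the extension lifts this point. \end{proof}

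\subsection{The comparison theorem}

\begin{thm} \label{t:comparison} For a map of integral log schemes, $M$ is log flat iff it is formally log flat. \end{thm}

\begin{proof} Suppose $M$ is formally log flat. Given a test ring, choose a common chart. By Theorem~\ref{t:second}, $M_x[G]$ is flat over $B$. So $M_x \otimes_C (C[G] \otimes_B E)$ is flat over $E$, and it remains so after the flat extension to $\OO_i$.

Conversely, suppose $M$ is log flat, and take the canonical chart at $x$. Let $E$ be the strict henselization of $B$ at $B \to C \to \Omega$, with the log structure associated to $P$. With the tautological $i$ this is a test ring, and $P$ is a common chart. As $E$ is flat over $B$, the module $M_x \otimes_C \OO_i$ is flat over $B$. For the same reason, Lemma~\ref{l:isom} shows that $\OO_i$ is flat over $C[G]$. It is then faithfully flat over $C$, since $C \to \OO_i$ is local. By Lemma~\ref{l:graded}(3), $M_x$ is graded flat, and Theorem~\ref{t:second} applies. \end{proof}

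We now drop the word ``formally.''

\section{Concrete Criteria and Examples} \label{s:concrete}

\subsection{The strata criterion}
{\bf Setup:} Let $K$ be a square in which $h : Q \subseteq P$ is an inclusion of fine monoids. For a face $F \subseteq P$ with complementary prime ideal $\p$, put
\[ A_F := A/t(\p \cap Q)A, \qquad B_F := B/\p B, \qquad M_F := M/\p M, \]
and $A_F^\circ := A_F \otimes_{\ZZ[F \cap Q]} \ZZ[F^\gp \cap Q^\gp]$. Then $B_F = A_F \otimes_{\ZZ[F \cap Q]} \ZZ[F]$, and $A_F^\circ$ is the degree zero part of $B_F^\circ := B_F[F^{-1}]$. Consider the conditions:
\begin{itemize}
\item[(T$_i$)] $\Tor_i^B(M,B_F) = 0$ for all $F$.
\item[(O)] $M_F[F^{-1}]$ is flat over $A_F^\circ$ for all $F$.
\item[(C)] $M_F$ is flat over $A_F$ for all $F$.
\end{itemize}

\begin{thm} \label{t:strata} Log flatness of $M$ is equivalent to:
\begin{enumerate}
\item {\rm (T$_1$), (T$_2$)} and {\rm (O)}, in general;
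\item {\rm (T$_1$)} and {\rm (O)}, if $A$ is noetherian;
\item {\rm (T$_1$)} and {\rm (C)}, if $h$ is integral.
\end{enumerate} \end{thm}

\begin{proof} Log flatness means that $N := M[G]$ is flat over $B$. Ideals of $P$ satisfy the ascending chain condition. So, as for noetherian rings, each ideal contains a finite sum of prime ideals containing it. Applying this to $\p \cup (s+P)$ for $s \in F$, we see that the ideals $\p B$ and the multiplicative sets $F$ form a stratification of $B$ in the sense of \S\ref{s:devissage}.

By Lemma~\ref{l:graded}(1), condition (T$_i$) says $\Tor_i^B(N,B_F) = 0$. Each nonzero graded piece of $B_F^\circ$ contains a unit. Hence a graded $B_F^\circ$-module $L$ is the direct sum of the modules $B_F^\circ \otimes_{A_F^\circ} L_g$, where $g$ runs over representatives for $G$ modulo the image of $F^\gp$. By Lemma~\ref{l:graded}, condition (O) therefore says that each $N \otimes_B B_F^\circ$ is flat over $B_F^\circ$. So these conditions are necessary, and (1) follows from Lemma~\ref{l:devissage}(c). If $A$ is noetherian then so is $B$, and (2) follows from Lemma~\ref{l:devissage}(c$'$).

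Suppose $h$ is integral, and put $E := F \cap Q$. Given $q_1+p_1 = q_2+p_2$ with $p_i \in F$, the elements $p$ and $q_i'$ in Kato's condition lie in the face $F$. This shows that $E \subseteq F$ is integral and that $F^\gp \cap Q^\gp = E^\gp$. The first fact makes $B_F$ flat over $A_F$, so (C) is necessary. The second gives $A_F^\circ = A_F[E^{-1}]$, so (C) implies (O).

Let $\fa := \Ker(A_F \to A_F^\circ)$. By flatness, $B_F/\fa B_F$ embeds in $A_F^\circ \otimes_{\ZZ[E^\gp]} \ZZ[F+E^\gp]$. This is a direct summand of $B_F^\circ$, because $F+E^\gp$ is a union of $E^\gp$-orbits in $F^\gp$. Hence $\Ker(B_F \to B_F^\circ) = \fa B_F$. Under (C),
\[ \Tor_1^{B_F}(M_F[G],B_F/\fa B_F) = \Tor_1^{A_F}(M_F[G],A_F/\fa) = 0, \]
so Lemma~\ref{l:devissage}(c$'$) gives (3). \end{proof}

\begin{example} \label{e:tortwo} Condition (T$_2$) cannot be omitted from (1). Let $V = k[[\tau]]$, let $J = V[\tau^{-1}]/V$, and let $A = V \oplus J$ with $J^2 = 0$. Take $C = A$ and $Q = P = \NN$, with $1 \mapsto \tau$. The module $M = A/J$ is not flat over $B = A$, since $J \neq J^2$. But $J = \tau J$ and $J[\tau^{-1}] = 0$, which gives (O). Also $\Tor_1^A(M,A/\tau A) = (J \cap \tau A)/\tau J = 0$, which gives (T$_1$). \end{example}

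\subsection{Quasi-flatness}
Let $f : X \to Y$ be a map of integral log schemes. At a geometric point $x \mapsto y$, write $A \to C$ for the map of strict local rings, $\m \subseteq A$ for the maximal ideal, and $k := A/\m$.

\begin{defn} \label{d:quasiflat} $M$ is \emph{quasi-flat} over $Y$ iff $\Tor_1^B(M_x,B/\fa B) = 0$ for every $x$ and every ideal $\fa \subseteq A$, where $B$ is the ring of the canonical chart at $x$. \end{defn}

In equations: whenever $\sum_j a_jm_j = 0$ with $a_j \in A$ and $m_j \in M_x$, one can write $m_j = \sum_l r_{jl}n_l$ with $n_l \in M_x$ and $\sum_j a_jr_{jl} = 0$ in $B$. So flatness over $\ul{Y}$ implies quasi-flatness. If $f$ is integral, then the canonical $h$ is integral, $B$ is flat over $A$, and the two notions agree. By Theorem~\ref{t:second} and Lemmas \ref{l:pairs}(1) and \ref{l:graded}(1), the vanishing for a given $\fa$ can be tested on any injective integral chart.

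\begin{lem} \label{l:binomial} $\Tor_1^B(M_x,B/\m B) = 0$ iff the kernel of $\m \otimes_A M_x \to M_x$ is generated by the binomial syzygies \eqref{binomial}. \end{lem}

\begin{proof} Use the canonical chart. Put $Q^+ := Q \setminus Q^*$ and $\Lambda := \ZZ[Q]/\ZZ[Q^+] = \ZZ[A^*]$. The group $Q^*$ acts freely on $P \setminus (h(Q^+)+P)$, so $\Lambda \otimes_{\ZZ[Q]} \ZZ[P]$ is free over $\Lambda$. Thus $- \otimes_{\ZZ[Q]} \ZZ[P]$ is exact on $\Lambda$-modules. Since $\Lambda \to k$ is onto, the first of the maps
\[ \Tor_1^{\ZZ[Q]}(\Lambda,\ZZ[P]) \to \Tor_1^{\ZZ[Q]}(k,\ZZ[P]) \to \Ker(\m \otimes_A B \to B) \]
is onto. The second is the boundary map for $0 \to \m \to A \to k \to 0$, and it is onto as well.

The group on the left is the kernel of $\ZZ[Q^+] \otimes_{\ZZ[Q]} \ZZ[P] \to \ZZ[P]$. It is spanned by the differences $[q] \otimes [p] - [q'] \otimes [p']$ with $h(q)+p = h(q')+p'$. The composite map is induced by $t : \ZZ[Q^+] \to \m$. Projecting to $\M_C$ turns such an equation into one as in \eqref{binomial}, and all of the latter arise: take $p = (q,s)$ and $p' = (q',s')$. Therefore $\m B \otimes_B M_x$ is the quotient of $\m \otimes_A M_x$ by the binomial syzygies. The $\Tor$ in question is the kernel of the map from this quotient to $M_x$. \end{proof}

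\subsection{The fiberwise criterion}
We use the local criterion of flatness in the following form \cite[Tag 0471]{SP}. Let $R \to S$ be a local map of local rings, essentially of finite presentation. Let $N$ be a finitely presented $S$-module and $I \subsetneq R$ an ideal. If $\Tor_1^R(N,R/I) = 0$ and $N/IN$ is flat over $R/I$, then $N$ is flat over $R$.

\begin{thm} \label{t:fiber} Let $f : X \to Y$ be a map of integral log schemes and $M$ a quasi-coherent sheaf on $X$. In the notation of \S\ref{s:introconcrete}, assume {\rm (N)} and {\rm (I)}, or {\rm (N)} and {\rm (F)}, or {\rm (F)} and {\rm (P)}. The following are equivalent:
\begin{enumerate}
\item $M$ is log flat over $Y$.
\item $M$ is quasi-flat over $Y$, and $M|X_y$ is log flat over $y$ for each strict geometric point $y$ of $Y$.
\end{enumerate}
Under {\rm (F)} and {\rm (P)} they are also equivalent to:
\begin{enumerate} \setcounter{enumi}{2}
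\item Each $M|X_y$ is log flat over $y$, and at each geometric point $x$ the kernel of $\m \otimes_A M_x \to M_x$ is generated by binomial syzygies.
\end{enumerate} \end{thm}

\begin{proof} With no hypotheses, (1) implies (2) by Theorem~\ref{t:second} and \S\ref{s:basechange}, and (2) implies (3) by Lemma~\ref{l:binomial}. For the converses, fix $x$ and put $Q := \M_A$.

\noindent {\bf Step 1.} We choose an injective chart. Under (N) and (I), take the canonical chart, so that $B$ is flat over $A$. Under (F), lift generators of $\ov{\M}_C$ over $\ov{Q}$ to get a map $Q^\gp \oplus \ZZ^r \to \M_C^\gp$, and let $P$ be the preimage of $\M_C$. Then $\ov{P} = \ov{\M}_C$, so $P$ is a chart, and $G = \ZZ^r$. The monoid $P$ is generated by $Q$, $\NN^r$ and $P^*$. The group
\[ P^*/Q^* = \Ker\big(\ov{Q}^\gp \oplus \ZZ^r \to \ov{\M}_C^\gp\big) \]
is finitely generated by (F). Hence $B$ is of finite type over $A$. In either case we must show that $N := M_x[G]$ is flat over $B$.

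\noindent {\bf Step 2.} Assume (N) and (2). As $A$ is noetherian, the ideals $\q B$ and the sets $A \setminus \q$, for $\q \in \Spec A$, form a stratification of $B$. Quasi-flatness gives condition (b) of Lemma~\ref{l:devissage}.

Let $\kappa$ be an algebraic closure of the residue field of $\q$. The scheme $\Spec(C \otimes_A \kappa)$ is pro-\'etale over the fiber $X \times_Y \Spec \kappa$. By quasi-coherence, $Q$ and $P$ are charts on all of $\Spec A$ and $\Spec C$. So Corollary~\ref{c:affine} and Theorem~\ref{t:second} show that $N \otimes_A \kappa$ is flat over $B \otimes_A \kappa$. Descending to the residue field gives condition (a).

Under (I), the $A/\q$-module $B/\q B$ has no torsion. Under (F), the ring $B$ is noetherian, so this torsion is killed by a single element of $A \setminus \q$. Thus (c$'$) holds and $N$ is flat.

\noindent {\bf Step 3.} Assume (F), (P) and (3). By Lemma~\ref{l:binomial}, $\Tor_1^B(N,B/\m B) = 0$. An algebraic closure $\kappa$ of $k$ is purely inseparable over $k$, so $C \otimes_A \kappa$ is a strict local ring of the fiber over $\Spec \kappa$. By Theorem~\ref{t:second} and descent, $N/\m N$ is flat over $B/\m B$.

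By (P), $C$ is a filtered union of local $A$-subalgebras $C'$, essentially of finite presentation over $A$, with $C' \to C$ faithfully flat. Choose $C'$ containing the image of $B$, and such that $M_x = M' \otimes_{C'} C$ with $M'$ finitely presented. The two properties of $N$ just found descend to $M'[G]$. Let $W$ be the localization of $C'[G]$ at the preimage of $\m_{C'}$ under the augmentation. It is essentially of finite presentation over $A$, and hence over the finite type $A$-algebra $B$. Apply the local criterion to the local ring of $B$ under $W$ and the ideal generated by $\m$. It shows that $M' \otimes_{C'} W$ is flat over $B$. By Lemma~\ref{l:graded}(3), $M'$ is graded flat, and so is $M_x$. \end{proof}

\begin{rem} Step 3 uses no quasi-coherence of the log structures. In Step 2 one can use condition (c) in place of (c$'$). So under (N) alone the theorem holds if (2) is strengthened by requiring $\Tor_2^B(M_x,B/\q B) = 0$ for all $x$ and $\q$. \end{rem}

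\begin{example} Let $Y = \Spec k[v,w]$ and $X = \Spec k[u,v]$, with $w = uv$ and the toric log structures. This map is not integral. Over the origin, the binomial syzygies generate the submodule of all $v \otimes um - w \otimes m$. For a coherent $M$, condition (3) there says that $v$ is $M$-regular and $M/vM$ is flat over $k[u]$. So $\OO_X$ passes the test, although it is not flat over $\ul{Y}$. \end{example}

\subsection{Counterexamples}
We now treat the three remaining pairs of hypotheses. In each example $V$ is a rank one valuation ring with residue field $k$, the map $\ul{f}$ is the identity of $\Spec V$, and the log structures have global charts. The module $M$ is flat over $V$, hence quasi-flat. It is log flat on both fibers, but it is not log flat.

\begin{example} {\bf (I) and (F).} Let $V = \bigcup_n k[[\tau^{1/n}]]$, with maximal ideal $\m = \m^2$. Take $Q = 0$, $P = \NN$, $b(1) = \tau$, and $M = \m$. The closed fiber of $M$ is zero, and the log structures are trivial on the generic fiber. But $M/\tau M$ is a nonzero torsion module, so condition (C) of Theorem~\ref{t:strata} fails. \end{example}

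\begin{example} {\bf (I) and (P).} With the same $V$, take
\[ Q = \QQ_{\geq 0}, \qquad P = \{(0,0)\} \cup (\QQ_{>0} \times \ZZ), \qquad h(r) = (r,0), \qquad b(r,n) = \tau^r, \]
and $M = V$. The map $h$ is integral: in Kato's condition take $p$ to be whichever $p_i$ has the smaller first coordinate. Here $B = V + \m[u^{\pm 1}] \subseteq V[u^{\pm 1}]$, graded by the exponent of $u$, and it acts on $M$ through $u \mapsto 1$. Since $B/\m B = k$, the closed fiber is log flat. The generic fiber has trivial log structures.

Let $I := (\tau,\tau u) \subseteq B$. The element $\tau \otimes 1 - \tau u \otimes 1$ lies in the kernel of $I \otimes_B M \to M$. Its image in $I \otimes_B k = I/\m I$ is nonzero, because $\m I \subseteq \tau \m[u^{\pm 1}]$. So $M$ is not graded flat. \end{example}

\begin{example} {\bf (N) and (P).} Let $M = V = k[[\tau]]$ and
\[ Q = \NN^2 \subseteq P = (\NN \times \{0\}) \cup (\ZZ \times \ZZ_{>0}). \]
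Put $b(i,0) = \tau^i$, and $b(i,j) = 0$ for $j > 0$. Then $G = 0$. The quotient of $\ZZ[P]$ by the monomial $(0,1)$ has as a basis the $(i,0)$ with $i \geq 0$ and the $(i,1)$ with $i < 0$. It follows that $B$ is the ring $V \oplus J$ of Example~\ref{e:tortwo}. Both $B/\tau B$ and $B[\tau^{-1}]$ are residue fields of $V$, so both fibers are log flat. But $M = B/J$ is not flat over $B$. \end{example}

\section{Flatness} \label{s:flatness}

\subsection{Equivalent pairs}

\begin{lem} \label{l:pairs} Let $(R,N)$ be a pair in a topos.
\begin{enumerate}
\item Flatness of $N$ over $R$ is invariant under $\sim$. So is the vanishing of $\Tor_i^R(N,R/\fa R)$, for fixed $i$ and a fixed ideal $\fa \subseteq A$.
\item Given a homomorphism $U \to R^*$ and an injection of abelian groups $U \to U'$, the map $R \to R \otimes_{\ZZ[U]} \ZZ[U']$ is as in {\rm (E1)}.
\item Let $\delta : D \to R^*$ be a homomorphism whose image acts trivially on $N$, and let $J$ be the ideal generated by the $\delta(d)-1$. If $N$ is flat over $R$, it is flat over $R/J$. If $N$ is also a $C$-module and $D$ is tame, then $(R,N) \sim (R/J,N)$.
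\end{enumerate} \end{lem}

\begin{proof} (1) In (E1), $R'$ is flat over $R$, and $L \to L \otimes_R R'$ is injective for every $L$. So the claims follow by flat base change. In (E2), localization is exact and $N \otimes_R L = N \otimes_{S^{-1}R} S^{-1}L$.

(2) For ordinary groups, $\ZZ[U']$ is free over $\ZZ[U]$ with a basis containing $1$. Being injective with flat cokernel is preserved by sheafification and by extension of scalars.

(3) The first claim holds because $N = N \otimes_R R/J$. For the second, let $S$ be generated by the sums $1+\delta(d)+\dots+\delta(d)^{n-1}$, where $nd = 0$ and $n \in C^*$. Such a sum acts on $N$ as the invertible scalar $n$, and it annihilates $\delta(d)-1$. Thus $S^{-1}R = S^{-1}(R/J)$, and we apply (E2) twice. \end{proof}

\subsection{Graded modules}
Let $B$ be a ring graded by an abelian group $G$. For an ungraded $B$-module $M$, make $M[G]$ a graded module by $r \cdot m[g] := rm[g+|r|]$ for homogeneous $r$. The first two statements below are standard.

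\begin{lem} \label{l:graded} Let $B \to C$ be a ring map and $M$ a $C$-module.
\begin{enumerate}
\item For a graded $B$-module $L$, there are natural $C[G]$-linear isomorphisms $\Tor_i^B(M[G],L) \cong \Tor_i^B(M,L)[G]$.
\item $M$ is graded flat iff $M[G]$ is flat over $B$.
\item Let $W$ be a flat $C[G]$-algebra, faithfully flat over $C$. If $M \otimes_C W = M[G] \otimes_{C[G]} W$ is flat over $B$, then $M$ is graded flat.
\end{enumerate} \end{lem}

\begin{proof} For $i = 0$ the isomorphism in (1) is $m[g] \otimes l \mapsto (m \otimes l)[g+|l|]$, for $l$ homogeneous. For general $i$, apply this to a graded free resolution of $L$.

By (1), $M$ is graded flat iff $N \otimes_B -$ is exact on graded modules, where $N := M[G]$. For an ungraded $L$, (1) also gives $L[G] \otimes_B N = (L \otimes_B N)[G]$. Since $L \mapsto L[G]$ is exact and faithful, exactness on graded modules implies exactness on all modules. This proves (2).

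For (3), if $L$ is graded then
\[ 0 = \Tor_1^B(M \otimes_C W,L) = \Tor_1^B(M[G],L) \otimes_{C[G]} W = \Tor_1^B(M,L) \otimes_C W, \]
so $\Tor_1^B(M,L) = 0$. \end{proof}

\subsection{D\'evissage along strata} \label{s:devissage}
A \emph{stratification} of a ring $R$ consists of ideals $J_\lambda$ and multiplicative subsets $S_\lambda$, indexed by a partially ordered set with the ascending chain condition, such that:
\begin{enumerate}[label=(\roman*)]
\item some finite product of the $J_\lambda$ is zero;
\item for $s \in S_\lambda$, the ideal $J_\lambda + sR$ contains a finite, possibly empty, product of ideals $J_\mu$ with $\mu > \lambda$.
\end{enumerate}
Put $R_\lambda := R/J_\lambda$, $T_\lambda := \Ker(R_\lambda \to S_\lambda^{-1}R_\lambda)$, and $N_\lambda := N/J_\lambda N$. The next lemma elaborates the known method of testing flatness on a closed subscheme and its complement (cf.\ \cite[II.1.4]{RG}).

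\begin{lem} \label{l:devissage} Let $N$ be an $R$-module such that, for all $\lambda$:
\begin{itemize}
\item[(a)] $S_\lambda^{-1}N_\lambda$ is flat over $S_\lambda^{-1}R_\lambda$;
\item[(b)] $\Tor_1^R(N,R_\lambda) = 0$.
\end{itemize}
Then $N$ is flat provided one of the following holds:
\begin{itemize}
\item[(c)] $\Tor_2^R(N,R_\lambda) = 0$ for all $\lambda$;
\item[(c$'$)] for each $\lambda$, either one element of $S_\lambda$ kills $T_\lambda$, or $\Tor_1^{R_\lambda}(N_\lambda,R_\lambda/T_\lambda) = 0$.
\end{itemize} \end{lem}

\begin{proof} Tensor a free resolution of $N$ with $R_\lambda$. By (b) we get
\begin{equation} \label{torchange} \Tor_1^R(N,L) = \Tor_1^{R_\lambda}(N_\lambda,L) \end{equation}
for all $R_\lambda$-modules $L$. Under (c) the same holds for $\Tor_2$. By (i), every $R$-module has a finite filtration whose quotients are killed by various $J_\lambda$. So it suffices to show that each $N_\lambda$ is flat over $R_\lambda$, and we may assume this for all $\mu > \lambda$.

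By (ii) and \eqref{torchange}, $\Tor_1^{R_\lambda}(N_\lambda,-)$ vanishes on modules killed by an element of $S_\lambda$. Passing to direct limits, it vanishes on all $S_\lambda$-torsion modules. Under (c), so does $\Tor_2^{R_\lambda}(N_\lambda,-)$. We now drop the index $\lambda$. For a module $L$, let $L'$ and $L''$ be the kernel and cokernel of $L \to S^{-1}L$. Both are torsion, so it is enough to show $\Tor_1^R(N,L/L') = 0$.

\noindent {\bf Case 1.} Suppose $\Tor_2^R(N,-)$ vanishes on torsion modules, as it does under (c). In the exact sequence
\[ \Tor_2^R(N,L'') \to \Tor_1^R(N,L/L') \to \Tor_1^R(N,S^{-1}L) \]
the left term vanishes by assumption and the right term vanishes by (a).

\noindent {\bf Case 2.} Suppose (c$'$) holds, and put $\ov{R} := R/T$, $\ov{N} := N/TN$. If $sT = 0$ with $s \in S$, then $T \cap sR = 0$, so
\[ 0 \to R \to \ov{R} \oplus R/sR \to R/(T+sR) \to 0 \]
is exact. It embeds $\Tor_1^R(N,\ov{R})$ in $\Tor_1^R(N,R/(T+sR)) = 0$. So $\Tor_1^R(N,\ov{R}) = 0$ in either alternative. As in \eqref{torchange}, it follows that $\Tor_1^R(N,-) = \Tor_1^{\ov{R}}(\ov{N},-)$ on $\ov{R}$-modules.

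Each $s \in S$ is regular on $\ov{R}$. The vanishing of $\Tor_1$ on torsion modules shows that $s$ is regular on $\ov{N}$, and that $\ov{N}/s\ov{N}$ is flat over $\ov{R}/s\ov{R}$. Hence $\Tor_i^{\ov{R}}(\ov{N},-)$ vanishes for all $i > 0$ on modules killed by $s$, and thus on all torsion modules. By Case 1, $\ov{N}$ is flat over $\ov{R}$. Since $L/L'$ is an $\ov{R}$-module, $\Tor_1^R(N,L/L') = 0$. \end{proof}

\end{document}
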